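# A Particle Filter with Relative Resampling and Optimal Particle Count, Applied to the Duffing Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a signal passes near a separatrix, an observation can fall far in the tail of the prior, and a particle filter then depends on probabilities that are exponentially small in the noise variance $\varepsilon$. Nudging, combined with intermediate resampling to equal weights, has been shown in simulations to help. We introduce a deterministic intermediate resampling that instead controls the *relative* error of the localized cumulative distribution. For a class of $n$-dimensional polynomial diffusions that includes the stochastic Duffing oscillator, the resulting filter has error at most $\delta$ for every bounded observation record, with $O((\varepsilon^{-1}\log\frac1{\delta\varepsilon})^{n/2})$ particles. For a fully observed signal with nondegenerate noise, we prove that this order is optimal at a fixed integration step and $\delta\le\varepsilon^3$. We also prove that equally weighted particles, nudged or not, must number $e^{c/\varepsilon}$ even for a fixed accuracy.

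## I. Introduction

Particle filters are least reliable when an observation contradicts the forecast. Vanden-Eijnden and Weare [1] studied this problem for small noise of variance $\varepsilon$. They showed that the standard filter generically needs a sample size exponential in $1/\varepsilon$, and proposed importance sampling along optimal paths. Their vanishing-error statement concerns a single observation, known in advance, and a known starting point.

The nudged particle filter of Lingala et al. [2] and Yeong et al. [3] also steers particles toward the next observation. Beeson and Hanebeck [4] added a resampling after each control step, based on the modified Cramér–von Mises distance of Hanebeck and Klumpp [5]. In simulations of a Duffing oscillator initialized on the wrong side of a separatrix, their filter outperformed the standard and nudged filters at the same particle count. Karampela and Beeson [6] have since reduced the cost of nudging with variational pseudo-observations. The evidence in [4] and [6] is numerical, and neither paper bounds the number of particles required.

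Among deterministic methods with error bounds, the closest is the patched cubature filter of Lee and Lyons [7]. It uses the recombination of Litterer and Lyons [8] to preserve moments on small patches. Its bounds are absolute, whereas the likelihood of an outlying record is of order $e^{-C/\varepsilon}$. Point-mass filters [9] must resolve the transition kernel, so their grids grow as the time step or the process noise shrinks. Ma, Wu, and Yang [10] found optimal sizes for one-dimensional Gaussian mixture approximation in $f$-divergences, which do not control relative errors in the tails.

This paper contributes a resampling rule that preserves every possible future likelihood to a small relative error. The main result, Theorem 2, is that the resulting filter tracks the exact filter for *every* bounded observation record. For the Duffing oscillator it uses
$$N=O\big(\varepsilon^{-1}\log\tfrac1{\delta\varepsilon}\big)$$
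particles for accuracy $\delta$. It needs no look-ahead and no uniqueness of optimal paths. Theorem 3 gives a matching lower bound. Theorem 4 shows that the equally weighted representation of [4] needs exponentially many particles for the same task. All results are analytical, and no simulations are reported.

Several ingredients come from earlier work. Local moment matching is from [8], and comparing particles by their largest possible posterior share is the sensitivity idea of Langberg and Schulman [11]. Our cells are analogues of Macbeath regions, whose counting by Mahler volumes is due to Arya et al. [12]. The exponent $n/2$ appears for the zero-noise, max-plus problem in Gaubert et al. [13]. The proof of Theorem 3 adapts the low-rank method of [10].

Section II gives the model, and Section III recalls the existing filters. Section IV introduces the new filter, Section V proves the three performance results, and Section VI concludes.

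## II. The Duffing Oscillator

We consider the signal and observations
$$dX_t=f(X_t)\,dt+\sqrt\varepsilon\,\sigma\,dW_t,\quad X_0=x_0\in\mathbb R^n,\qquad Y_k=h(X_{t_k})+\sqrt\varepsilon\,\xi_k. \tag{1}$$
Here $f$ and $h$ are polynomial maps, $\sigma$ is a constant $n\times n$ matrix, and $t_k=k\tau\le T$, with $T$ a multiple of $\tau$. The $\xi_k$ are standard Gaussian vectors, independent of each other and of the Brownian motion $W$.

The Duffing oscillator has $f(x_1,x_2)=(x_2,\,x_1-x_1^3)$. The experiment in [4] corresponds to $h(x)=x$, $\varepsilon=10^{-2}$, $\sigma=10^{-2}\,\mathrm{Id}$, $\tau=0.5$, and $T=4.5$.

**Assumption 1.** For each $\Lambda$, the solutions of
$$x_t=x+\int_0^t f(x_s)\,ds+w_t \tag{2}$$
with $|x|\le\Lambda$ and measurable $w$ satisfying $\sup|w|\le\Lambda$ exist on $[0,T]$ and are uniformly bounded.

This assumption is in force throughout. To verify it for the Duffing oscillator, put $z=x_t-w_t$ and $E=1+z_2^2/2+z_1^4/4$. Then
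$$\dot E=z_2\big(z_1+w_1-3z_1^2w_1-3z_1w_1^2-w_1^3\big)+z_1^3w_2\le C_\Lambda E.$$
The Lorenz 1963 and 1996 models satisfy it with $E=1+|z|^2$, because their quadratic terms conserve $|x|^2$.

Let $\Delta$ be a step size with $\tau/\Delta\in\mathbb N$, and put $J=T/\Delta$. Let $\Psi$ be one step of a consistent explicit Runge–Kutta formula for $\dot x=f(x)$. The discretized signal is the chain
$$X_j=\Psi(X_{j-1})+\sqrt\varepsilon\,\sigma\,(W_{j\Delta}-W_{(j-1)\Delta}). \tag{3}$$

**Lemma 1.** *For each $\Lambda$ there are $\rho,C>0$, independent of $\Delta$, with the following properties. Let $|x|\le\Lambda$, $w_0=0$, and $|w_j|\le\Lambda$ be real, and let $z\in\mathbb C^n$ with $|z|\le\rho$. Then the iterates*
$$\bar x_0=x+z,\qquad \bar x_j=\Psi(\bar x_{j-1})+w_j-w_{j-1},\qquad j\le J,$$
*are bounded by $C$. Suppose also that $z=0$ and that the $w_j$ sample a path bounded by $\Lambda$, with oscillation at most $\Lambda\sqrt\Delta$ on each step. Then the iterates are within $C\sqrt\Delta$ of the solution of (2).*

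*Proof.* We have $\Psi(x)=x+\Delta f(x)+\Delta^2e(x,\Delta)$ with $e$ polynomial. Hence $\bar x_j-w_j$ is a consistent one-step approximation of $\dot u=f(u+w)$. Here $w$ is the step function with values $w_j$ for the first claim, and the given path for the second.

The exact solution started at $x$ is bounded by Assumption 1, and $f$ is Lipschitz on bounded complex sets. The discrete Gronwall inequality therefore bounds the deviation by $C(\Delta+|z|)$ and by $C\sqrt\Delta$, respectively, as long as it stays below one. This proves both claims for small $\Delta$ and $\rho$. Only finitely many step sizes remain, and for each of them the iterates are polynomials in $(x+z,w)$. ∎

We write $B_R$ for the closed centered ball of radius $R$, and $\mu(\varphi)=\int\varphi\,d\mu$.

## III. Standard and Nudged Particle Filters

Fix a record $(y_k)$. Define
$$g_j(x)=\exp\big(-|y_k-h(x)|^2/2\varepsilon\big)\quad\text{if } j\Delta=t_k,$$
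and $g_j=1$ at all other steps, including $j=0$. The exact filter $p_j$ is the law of $X_j$ weighted by $\prod_{i\le j}g_i(X_i)$ and normalized. We call the normalizing constant the marginal likelihood.

The standard particle filter (PF) simulates the signal, multiplies the weights by $g_j$, and resamples to equal weights. The nudged filter (nPF) adds a control that depends on the next observation, and corrects the weights by the Girsanov density. The intermediate resampling nudged filter (IRnPF) of [4] also restores equal weights between observations. It does so by minimizing an integrated squared *difference* of localized cumulative distributions.

Such a criterion is almost blind to a region of mass $e^{-c/\varepsilon}$. Yet a later observation can make that region carry nearly all of the posterior. This suggests controlling *ratios* and allowing very unequal weights.

## IV. Relative Resampling Particle Filter (RRPF)

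**Definition 1 (Localized cumulative distribution [5]).** With $\mathcal K_b(x)=\exp(-|x|^2/2b^2)$, the localized cumulative distribution of a finite measure $\mu$ is
$$F_\mu(m;b)=\int\mathcal K_b(x-m)\,\mu(dx).$$

For the rest of this section, fix $R,b>0$ and an integer $L\ge1$.

**Definition 2 (Admissible likelihood).** A function $\varphi=e^{-S}$ is admissible if:

- $S$ is real on $B_R$, and $|x-b^2\nabla S(x)|\le2R$ there;
- $S$ is holomorphic, with $\|\nabla^2S\|\le b^{-2}$, on $\{x+z: x\in B_R,\ z\in\mathbb C^n,\ |z|\le b\sqrt L\}$.

The constant $1$ and the kernels $\mathcal K_b(\cdot-m)$ with $|m|\le2R$ are admissible.

Let $\mu$ be a Dirac mixture on $B_R$. Choose a finite grid $\mathcal M\subset B_{2R}$ such that each point of $B_{2R}$ is within $b^2/2R$ of $\mathcal M$. Put
$$\ell_m(x)=\log\frac{\mathcal K_b(x-m)}{F_\mu(m;b)},\qquad m_x\in\arg\max_{m\in\mathcal M}\ell_m(x),\qquad A_x(m)=\ell_{m_x}(x)-\ell_m(x).$$
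A virtual observation at $m$ would multiply the weight of a particle at $x$ by $e^{\ell_m(x)}$. Thus $m_x$ is the virtual observation most favorable to $x$, and $A_x(m)$ measures how much less favorable $m$ is.

**Definition 3 (Relative distance).** For $x,x'\in\mathbb R^n$, define the metric
$$d(x,x')=\max\left\{\frac{|x-x'|}{b\sqrt L},\ \max_{m\in\mathcal M}\left|\log\frac{L+A_x(m)}{L+A_{x'}(m)}\right|\right\}.$$

*Relative resampling* consists of two steps.

**(R1)** Take any unassigned particle $x$ as a leader. Its cell consists of all unassigned particles $x'$ with $d(x,x')\le1/5$. Repeat until every particle is assigned.

**(R2)** Let $q=3L+5$. In the cell of each leader $x$, choose new nonnegative weights, at most $q^n$ of them nonzero, that preserve
$$\int_{\rm cell}(x'-x)^\alpha\,\mathcal K_b(x'-m_x)\,\mu(dx')\qquad\text{for all multi-indices } |\alpha|<q.$$

Such weights exist by Carathéodory's theorem for cones and can be found by Gaussian elimination.

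**Theorem 1.** *The resampled mixture $\nu$ has at most $C_n(L+R\sqrt L/b)^n$ atoms. For every admissible $\varphi$,*
$$|\nu(\varphi)-\mu(\varphi)|\le C_n(1+R/b)^n\,e^{-L}\,\mu(\varphi).$$
*The constant $C_n$ depends only on $n$.*

*Proof.* Rescale so that $b=1$. Then
$$\ell_m(x)=x\cdot m-|x|^2/2-\Theta(m),\qquad \Theta(m)=\log\int e^{x\cdot m-|x|^2/2}\,\mu(dx).$$
The function $\Theta$ is convex with $|\nabla\Theta|\le R$. For $x\in B_R$, the function $A_x$ is therefore convex and $2R$-Lipschitz. It is nonnegative on $\mathcal M$, so $A_x\ge-1$ on $B_{2R}$.

For any $x'=x+z$, direct substitution gives
$$A_{x'}(m)=A_x(m)-z\cdot(m-m_x)+A_{x'}(m_x). \tag{4}$$
Since $\min_{\mathcal M}A_{x'}=0$, it follows that
$$A_{x'}(m_x)=\max_{m\in\mathcal M}\big[z\cdot(m-m_x)-A_x(m)\big]. \tag{5}$$

*Step 1: each leader occupies a definite volume.* Let $a=1/25$. For a leader $x$, define the convex sets
$$D_x=\{m\in B_{2R}:A_x(m)\le L\},\qquad D_x^+=D_x+B_{\sqrt L},\qquad E_x=aL\,(D_x^+-D_x^+)^\circ,$$
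where $^\circ$ denotes the polar body.

Let $z\in E_x$. Then $|z|\le a\sqrt L/2$, and $|z\cdot(m-m_x)|\le aL$ for $m\in D_x$. If $m\in\mathcal M$ has $A_x(m)>L$, convexity puts $m_x+\frac{L}{A_x(m)}(m-m_x)$ in $D_x$. In both cases,
$$|z\cdot(m-m_x)|\le a\,(L+A_x(m)),\qquad m\in\mathcal M.$$
By (5), $0\le A_{x+z}(m_x)\le aL$. By (4), $|A_{x+z}-A_x|\le2a(L+A_x)$ on $\mathcal M$. Hence $d(x,x+z)<1/10$.

Distinct leaders are more than $1/5$ apart, so the sets $x+E_x$ are disjoint. The products $(x+E_x)\times D_x^+\subset\mathbb R^{2n}$ are then disjoint too.

Mahler's inequality [14] states that $|Q|\,|Q^\circ|\ge4^n/(n!)^2$ for a symmetric convex body $Q$. The Rogers–Shephard inequality [15] implies $|D-D|\le4^n|D|$ for a convex body $D$. Together they show that each product has volume at least $(aL)^n/(n!)^2$.

*Step 2: the total volume is small.* Take two points $(x+z,m+v)$ and $(x'+z',m'+v')$ in the union of the products. Here $x,x'$ are leaders, $m\in D_x$, $m'\in D_{x'}$, and $z,z',v,v'$ have norm at most $\sqrt L$. We have
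$$(x-x')\cdot(m-m')=A_x(m')-A_x(m)+A_{x'}(m)-A_{x'}(m')\ge-2(L+1)\ge-4L.$$

Suppose that $x+z+m+v=x'+z'+m'+v'$. Then $m-m'$ is within $4\sqrt L$ of $x'-x$, so
$$|x-x'|^2\le4L+4\sqrt L\,|x-x'|.$$
Thus $|x-x'|\le5\sqrt L$, and the first components of the two points differ by at most $7\sqrt L$. This is an approximate form of Minty's parametrization of a monotone graph.

The sum of the two components always lies in $B_{3R+2\sqrt L}$. The shear $(u,u')\mapsto(u,u+u')$ preserves volume, so by Fubini's theorem the union has volume at most $C_nL^{n/2}(R+\sqrt L)^n$. Comparing with Step 1, the number $I$ of cells satisfies
$$I\le C_n(1+R/\sqrt L)^n. \tag{6}$$
Multiplying by $q^n$ gives the bound on the number of atoms.

*Step 3: the error in one cell.* Let $x$ be a leader and $x+z$ a member of its cell. Since $e^{1/5}-1<1/4$, we have $|A_{x+z}-A_x|\le(L+A_x)/4$ on $\mathcal M$. In particular, $A_{x+z}(m_x)\le L/4$. By (4),
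$$4|z\cdot(m-m_x)|\le2L+A_x(m),\qquad m\in\mathcal M.$$
Passing to the nearest grid point and using $|z|\le2R$ gives
$$4|z\cdot(m-m_x)|\le2L+A_x(m)+5,\qquad m\in B_{2R}. \tag{7}$$

Let $\varphi=e^{-S}$ be admissible, and take $m=x-\nabla S(x)\in B_{2R}$. The Hessian bound gives
$$\varphi(x')\ge\varphi(x)\,\frac{\mathcal K_1(x'-m)}{\mathcal K_1(x-m)},\qquad x'\in B_R.$$
Integrating against $\mu$ yields $\varphi(x)/\mu(\varphi)\le e^{\ell_m(x)}$.

Now consider the holomorphic function
$$H(z)=\frac{\varphi(x+z)}{\mu(\varphi)}\,e^{-\ell_{m_x}(x+z)},$$
where $|x+z|^2$ is continued as $(x+z)\cdot(x+z)$. For a cell member $x+z$ and complex $|t|\le4$, we have $|tz|\le\frac45\sqrt L$. Expanding $S$ to second order and using (7),
$$\log|H(tz)|\le-A_x(m)+4|z\cdot(m-m_x)|+16|z|^2\le3L+5=q.$$
By Cauchy's estimate in $t$, the Taylor polynomial of $H$ of degree less than $q$ differs from $H(z)$ by at most
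$$\tfrac43(e/4)^q\le\tfrac12e^{-L}.$$

Step (R2) preserves the integral of this polynomial against $e^{\ell_{m_x}}$. It also preserves the integral of $e^{\ell_{m_x}}$ over the cell, which is at most $\mu(e^{\ell_{m_x}})=1$. The cell therefore contributes at most $e^{-L}$ to $|\nu(\varphi)-\mu(\varphi)|/\mu(\varphi)$. Summing over cells and using (6) completes the proof. ∎

### A. The RRPF Method

The method uses three constants $\Lambda,R,\kappa$, which are fixed in the proof of Theorem 2. For a target accuracy $\delta$, put
$$b^2=\varepsilon/\kappa,\qquad L=\Big\lceil\log\frac1{\delta\,\Delta\,\varepsilon^{n+2}}\Big\rceil.$$

Split $[-\Lambda\sqrt\Delta,\Lambda\sqrt\Delta]$ into $\lceil2\Lambda\sqrt\Delta/\varepsilon\rceil$ equal intervals. On each, take the $L$-point Gauss rule for the $\mathcal N(0,\varepsilon\Delta)$ density. The $n$-fold tensor product of this composite rule has nodes $\zeta_l$ and positive weights $\omega_l$, with $\sum\omega_l\le1$. It is computed once.

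Let $\nu_0=\nu_0^-$ be the unit mass at $x_0$. For $j=1,\dots,J$:

1. Replace each particle $x$ of $\nu_{j-1}$ by the particles $\Psi(x)+\sigma\zeta_l$, multiplying its weight by $\omega_l$. Call the result $\mu_j$.
2. Discard the particles outside $B_R$.
3. Apply relative resampling to obtain $\nu_j^-$.
4. Set $\nu_j=g_j\nu_j^-$, and output $p_j^N=\nu_j/\nu_j(1)$.

## V. Performance Guarantees

### A. Accuracy for Every Bounded Record

**Theorem 2.** *Fix $\varrho>0$. There are constants $\Lambda,R,\kappa,C,\varepsilon_0$, depending only on $f,h,\tau,T,\varrho$, the Runge–Kutta formula, and an upper bound on $\|\sigma\|$, for which the following holds. Let*
$$\varepsilon\le\varepsilon_0,\qquad e^{-1/\varepsilon}\le\delta\le\tfrac12,\qquad \Delta\ge e^{-3/\varepsilon},$$
*and let $x_0$ and all $y_k$ have norm at most $\varrho$. Then, at every step:*

*(a) The mixture $p_j^N$ has at most*
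$$N=C\Big(\frac1\varepsilon\log\frac1{\delta\varepsilon\Delta}\Big)^{n/2}$$
*particles. The step takes a number of real operations polynomial in $1/\varepsilon$.*

*(b) The mass $\nu_j(1)$ equals the marginal likelihood up to relative error $\delta$, and*
$$\sup_{|m|\le\varrho}\left|\frac{F_{p_j^N}(m;\sqrt\varepsilon)}{F_{p_j}(m;\sqrt\varepsilon)}-1\right|\le\delta.$$

*(c) If $h(x)=x$, the means of $p_j^N$ and $p_j$ differ by at most $\delta$ at observation times.*

*Here $p_j$ is the exact filter of the chain (3). If $\Delta\le\delta^2\varepsilon^4$, the same conclusions hold for the exact filter of the continuous-time model (1).*

Taking $\Delta$ of order $\delta^2\varepsilon^4$ gives the count stated in the abstract. The matrix $\sigma$ may be singular or arbitrarily small.

The record need not come from the model. For example, let the hidden signal start across the separatrix from $x_0$, as in [4]. By Assumption 1, a suitable fixed $\varrho$ contains its record with probability at least $1-e^{-c/\varepsilon}$. Whenever the exact posterior mean crosses the separatrix, the RRPF mean follows it to within $\delta$.

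*Proof.* We decrease $\varepsilon_0$ finitely many times without comment. In particular, we may assume $L\le5/\varepsilon$.

*Step 1: test functions and constants.* Fix a step $i$. Call $\varphi$ a terminal function if it is one of
$$1,\qquad g_i,\qquad \mathcal K_{\sqrt\varepsilon}(\cdot-m),\qquad g_i\,\mathcal K_{\sqrt\varepsilon}(\cdot-m),$$
with $|m|\le R'$ for a radius $R'$ chosen below. If $h(x)=x$ and $i$ is an observation step, we also allow $g_i\chi_\pm/C_\chi$. Here $\chi_\pm(x)=1+(x_l\pm1)^2$ for a coordinate $l$, and $C_\chi=C_\chi(\varrho)$ makes this function at most one for all $\varepsilon\le1$. Thus every terminal function takes values in $(0,1]$. Put
$$\gamma(\varphi)=\mathbb E\Big[\varphi(X_i)\prod_{j<i}g_j(X_j)\Big].$$

The path $w=\sqrt\varepsilon\sigma W$ stays in the unit ball with probability bounded below. On that event Lemma 1 bounds the chain. Hence, for some $C_0$,
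$$\gamma(\varphi)\ge e^{-C_0/\varepsilon} \tag{8}$$
for all terminal functions whose center $m$, if present, lies in $B_\varrho$.

Set $K=C_0+9$. By Gaussian tail bounds, choose $\Lambda\ge\varrho$ so that each of the following events has probability at most $e^{-K/\varepsilon}$:

- $\sup_{t\le T}|w_t|>\Lambda$;
- $\sqrt\varepsilon\,W_\Delta\notin[-\Lambda\sqrt\Delta,\Lambda\sqrt\Delta]^n$;
- the oscillation of $w$ on a given step exceeds $\Lambda\sqrt\Delta$.

Let $R_0$ be the bound on the iterates in Lemma 1 for this $\Lambda$, and put $R=R_0+\sqrt{2K}$. Choose $R'\ge R$ so that $B_{R'}$ contains $\Psi(x)+\sigma\zeta$ for all $x\in B_R$, all $\zeta$ in the cube above, and all $\Delta$.

*Step 2: future likelihoods are mixtures of admissible functions.* For $j\le i$, let
$$\beta_j(x)=\mathbb E\Big[\varphi(X_i)\prod_{j\le l<i}g_l(X_l)\ \Big|\ X_j=x\Big].$$
For a fixed future noise path, write the integrand as $e^{-S_w(x)/\varepsilon}$. Call the path good if its increments from time $j\Delta$ are bounded by $\Lambda$. This event does not depend on $x$, and
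$$\beta_j(x)=\mathbb E\big[\mathbf 1_{\rm good}\,e^{-S_w(x)/\varepsilon}\big]+r_j(x),\qquad 0\le r_j\le e^{-K/\varepsilon}. \tag{9}$$

Apply Lemma 1 with $\max(\Lambda,R')$. For good paths, the iterates are holomorphic and uniformly bounded on a fixed complex neighborhood of $B_{R'}$. By Cauchy's estimates, their imaginary parts are at most $1/2$ on a smaller fixed neighborhood, so $\log\chi_\pm$ is holomorphic along them.

The function $S_w$ has at most $T/\tau+2$ terms. It follows that $S_w$ is holomorphic, with its first two derivatives bounded by some $C_1$, on a complex $\rho_1$-neighborhood of $B_{R'}$. The constants are uniform in $\varepsilon,\Delta,i,j,\varphi$, the good path, and the record. Choose
$$\kappa=\max\{C_1,\ C_1/R,\ 5/\rho_1^2\}.$$
Then $b\sqrt L\le\rho_1$, $\|\nabla^2S_w\|/\varepsilon\le b^{-2}$, and $b^2|\nabla S_w|/\varepsilon\le R$. So $e^{-S_w/\varepsilon}$ is admissible.

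Theorem 1 and $L\le5/\varepsilon$ now give the particle count in (a). The grid $\mathcal M$ can be taken of size $O(\varepsilon^{-n})$. The quadrature rule and the moment systems also have size polynomial in $1/\varepsilon$, which gives the operation count.

*Step 3: the error of one step.* Put $\eta=\delta\Delta\varepsilon^2$. By the choice of $L$, the relative error in Theorem 1 is at most $\eta$. The constant function is admissible, so all particle masses are at most $(1+\eta)^J\le2$.

For the quadrature, fix $x\in B_R$ and a good path, and consider
$$\zeta\mapsto e^{-S_w(\Psi(x)+\sigma\zeta)/\varepsilon}.$$
Each small cube of the rule has side at most $\varepsilon$. On a complex ball of radius $2\sqrt n\,\varepsilon$ about its center, the modulus of this function is at most $C$ times its minimum on the cube. By Cauchy's estimate, its Taylor polynomial of degree less than $L$ has relative error at most $Ce^{-L}$ on the cube. The rule is positive and integrates that polynomial exactly. Its relative error over the large cube is thus at most $\eta$. The Gaussian mass outside the large cube is at most $e^{-K/\varepsilon}$.

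Let $e_j=\nu_j^-(\beta_j)$, so that $e_0=\gamma(\varphi)$ and $e_i=\nu_i^-(\varphi)$. Let $P$ be the transition kernel of (3). Since $\beta_{j-1}=g_{j-1}P\beta_j$, we have $e_{j-1}=\nu_{j-1}(P\beta_j)$. Averaging the two relative bounds over good paths and using (9) gives
$$|\mu_j(\beta_j)-e_{j-1}|\le\eta\,e_{j-1}+Ce^{-K/\varepsilon}, \tag{10}$$
$$|e_j-\mu_j(\beta_j\mathbf 1_{B_R})|\le\eta\,\mu_j(\beta_j\mathbf 1_{B_R})+Ce^{-K/\varepsilon}. \tag{11}$$

*Step 4: the discarded mass.* Discarding particles can only decrease a positive integral. Iterating the upper bounds in (10) and (11) therefore gives, for every $i$ and every terminal function,
$$\mu_i(\varphi)\le2\gamma(\varphi)+CJe^{-K/\varepsilon}.$$

A particle discarded at step $i$ has a position $x$ with $R<|x|\le R'$. Its weight is at most $\mu_i(\varphi)$ for $\varphi=\mathcal K_{\sqrt\varepsilon}(\cdot-x)$. For this function,
$$\gamma(\varphi)\le\mathbb P(|X_i|>R_0)+e^{-(R-R_0)^2/2\varepsilon}\le2e^{-K/\varepsilon}.$$
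Each discarded particle thus weighs at most $CJe^{-K/\varepsilon}$.

Each $\mu_i$ has polynomially many particles in $1/\varepsilon$, and $J\le Te^{3/\varepsilon}$. The mass discarded over all steps, together with all additive terms in (10) and (11), is therefore at most
$$e^{-(K-7)/\varepsilon}=e^{-(C_0+2)/\varepsilon}.$$

*Step 5: conclusion.* Let $\varphi$ satisfy (8). The last bound is then at most $\delta\varepsilon^2\gamma(\varphi)$. Also $0\le\beta_j\le1$ and $(1\pm\eta)^{2J}=1+O(\delta\varepsilon^2)$. Iterating both sides of (10) and (11) yields
$$\nu_i^-(\varphi)=\big(1+O(\delta\varepsilon^2)\big)\,\gamma(\varphi). \tag{12}$$

Taking $\varphi=g_i$ and $\varphi=g_i\mathcal K_{\sqrt\varepsilon}(\cdot-m)$ proves (b). For (c), equation (12) shows that $p_i^N(\chi_\pm)$ and $p_i(\chi_\pm)$ agree to relative error $O(\delta\varepsilon^2)$. The former is at most $1+(R+1)^2$, and $x_l=(\chi_+-\chi_-)/4$. This proves (c).

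Finally, let $\Delta\le\delta^2\varepsilon^4$, and drive (1) and (3) by the same Brownian motion. Outside an event of probability $(J+1)e^{-K/\varepsilon}$, Lemma 1 shows that the two paths are bounded and within $C\sqrt\Delta$ of each other. The integrands defining $\gamma(\varphi)$ then differ by a factor
$$e^{O(\sqrt\Delta/\varepsilon)}=1+O(\delta\varepsilon).$$
The exceptional event is negligible by (8). Hence (12) holds for the continuous-time model with error $O(\delta\varepsilon)$, which still gives (b) and (c). ∎

### B. Optimality of the Particle Count

**Lemma 2.** *Let $p=\mu_0*\mathcal N(0,sb^2\,\mathrm{Id})$ for a probability measure $\mu_0$ and $s>0$. Suppose that a mixture $\nu$ with $N$ atoms satisfies*
$$|F_\nu(\cdot\,;b)-F_p(\cdot\,;b)|\le e^{-L}F_p(\cdot\,;b)\quad\text{on } B_R,$$
*for a real $L\ge n$. Then*
$$N\ge\left(\frac{R}{2\pi n\,b}\sqrt{\frac{sL}{1+s}}\right)^n.$$

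*Proof.* Take $b=1$. Let $a=2\pi\sqrt{n(1+s)/(sL)}$ and $\mathcal G=a\mathbb Z^n\cap B_R$. Then $|\mathcal G|\ge(R/(a\sqrt n))^n$, which is the claimed bound. It remains to show that $N\ge|\mathcal G|$.

For a measure $\mu$ and $u,u'\in\mathcal G$, define
$$G^\mu_{uu'}=\frac{e^{-|u-u'|^2/8}\,F_\mu(\frac{u+u'}2)}{\sqrt{F_p(u)F_p(u')}}=\frac{\int e^{-|x-u|^2/4}\,e^{-|x-u'|^2/4}\,\mu(dx)}{\sqrt{F_p(u)F_p(u')}}.$$
The second expression shows that $G^\nu$ has rank at most $N$.

Evaluating the Gaussian convolution gives
$$G^p_{uu'}=\Gamma_{uu'}\int\psi_v(u)\psi_v(u')\,\mu_0(dv),\qquad \Gamma_{uu'}=\exp\Big(-\frac{s\,|u-u'|^2}{8(1+s)}\Big).$$
Here $\psi_v(u)$ is $e^{-|u-v|^2/4(1+s)}$, normalized so that $\int\psi_v(u)^2\mu_0(dv)=1$. Consequently $\lambda_{\min}(G^p)\ge\lambda_{\min}(\Gamma)$. The Cauchy–Schwarz inequality also gives $0\le G^p_{uu'}\le\Gamma_{uu'}$.

The matrix $\Gamma$ is a principal submatrix of an $n$-fold tensor product of Toeplitz matrices. By Poisson summation, each factor has symbol
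$$\theta(t)=D\sum_{l\in\mathbb Z}\exp\Big(-\frac L{2n}\big(t/\pi+2l\big)^2\Big),\qquad |t|\le\pi,$$
for a constant $D>0$. We have $\theta\ge De^{-L/2n}$, and $\theta(0)\le1.3D$ because $L\ge n$. So $\lambda_{\min}(\Gamma)\ge D^ne^{-L/2}$, and the row sums of $\Gamma$ are at most $(1.3D)^n$.

The hypothesis gives $|G^\nu_{uu'}-G^p_{uu'}|\le e^{-L}\Gamma_{uu'}$. Therefore
$$\|G^\nu-G^p\|\le e^{-L}(1.3D)^n<D^ne^{-L/2}\le\lambda_{\min}(G^p).$$
Thus $G^\nu$ is invertible, and $N\ge|\mathcal G|$. ∎

**Theorem 3.** *Consider the chain (3) with $h(x)=x$, $\sigma$ invertible, and $\Delta$ fixed. Fix $\varrho>0$. There is $c>0$ such that the following holds for $\varepsilon\le c$, $\delta\le\varepsilon^3$, every $k$, and every earlier record.*

*Let $\nu$ be a Dirac mixture with $N$ atoms, chosen before $y_k$ is read. Suppose that, for every $y_k\in B_\varrho$, its Bayes update has mean within $\delta$ of the exact posterior mean. Then*
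$$N\ge c\Big(\frac1\varepsilon\log\frac1\delta\Big)^{n/2}.$$

*Proof.* The exact prior $p$ at time $t_k$ is a convolution with $\mathcal N(0,\varepsilon\Delta\sigma\sigma^*)$. It therefore has the form in Lemma 2, with $b^2=\varepsilon$ and $s=\Delta\lambda_{\min}(\sigma\sigma^*)$.

For any prior $\mu$, the posterior mean given $y$ is $y+\varepsilon\nabla\log F_\mu(y;\sqrt\varepsilon)$. Hence $\log(F_\nu/F_p)$ differs from its value at the origin by at most $\varrho\delta/\varepsilon$ on $B_\varrho$. After multiplying $\nu$ by a constant, we obtain
$$|F_\nu/F_p-1|\le2\varrho\delta/\varepsilon\le\sqrt\delta\quad\text{on } B_\varrho.$$
Apply Lemma 2 with $R=\varrho$ and $L=\frac12\log(1/\delta)$. ∎

The RRPF prior $\nu_j^-$ does not depend on the observation at step $j$. Theorems 2 and 3 therefore match up to a constant for fixed $\Delta$ and $e^{-1/\varepsilon}\le\delta\le\varepsilon^3$. For the discretized Duffing oscillator, the optimal count is $\Theta(\varepsilon^{-1}\log(1/\delta))$.

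The same proof applies to (1) with linear $f$, whose prior is Gaussian with covariance proportional to $\varepsilon$. So the order in Theorem 2 also cannot be improved over the class of continuous-time models.

### C. Equal Weights Require Exponentially Many Particles

Consider (1) with $h(x)=x$ and $\sigma$ invertible. Fix $x_0$, the observations $y_1,\dots,y_{k-1}$, and a time $s\in(0,t_k)$. Let $\hat x(y)$ be the exact posterior mean at $t_k$ when $y_k=y$. Let $\hat x_\nu(y)$ be the mean obtained by restarting the exact filter from $\nu$ at time $s$ and assimilating the observations in $(s,t_k]$.

**Theorem 4.** *For every open ball $U$ and every $R$ there is $c>0$ with the following property. If $\varepsilon\le c$ and $\nu$ is a probability Dirac mixture on $B_R$ whose weights are all at least $e^{-c/\varepsilon}$, then*
$$\int_U|\hat x_\nu(y)-\hat x(y)|\,dy\ge c.$$

In particular, the bound holds for any $N\le e^{c/\varepsilon}$ equally weighted particles in $B_R$. They may be placed with full knowledge of $y_1,\dots,y_{k-1}$.

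This covers the PF and nPF after resampling, and the IRnPF after an intermediate resampling, at any time $s\le t_{k-1}$. Averaging over the randomness of such a filter shows that some $y_k\in U$ gives expected error at least $c/|U|$. The error persists even if all later computations are exact. The ball $U$ may be any neighborhood of the observation actually received.

*Proof.* Suppose the theorem is false. Then there is a sequence $\varepsilon\to0$ of mixtures $\nu_\varepsilon$, with weights at least $e^{-o(1)/\varepsilon}$, for which the integral tends to zero. Along a subsequence, their supports converge in Hausdorff distance to a compact set $\mathcal S$.

*Step 1: two value functions differ by a constant.* For a controlled path $\dot x=f(x)+\sigma u$, define its cost on a time interval as
$$\tfrac12\int|u|^2\,dt+\tfrac12\sum_i|y_i-x_{t_i}|^2,$$
where the sum runs over the observations in that interval. Let $V(y)$ be the least cost on $(0,t_k]$ starting from $x_0$. Let $V_{\mathcal S}(y)$ be the least cost on $(s,t_k]$ starting from a point of $\mathcal S$. Both minima are attained, by weak compactness of controls of bounded energy.

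Let $V^\varepsilon$ and $V^\varepsilon_\nu$ be $-\varepsilon$ times the logarithms of the exact and restarted marginal likelihoods. By Assumption 1 and Gronwall's inequality, the solution of (2) is Lipschitz in $(x,w)$ on bounded sets. Schilder's theorem and Varadhan's lemma [16] then show that $-\varepsilon$ times the log-likelihood from a given starting point converges to the least cost from that point. The convergence is uniform over starting points in a ball.

The likelihood under $\nu_\varepsilon$ lies between $e^{-o(1)/\varepsilon}$ times the largest likelihood of an atom and that largest likelihood. Hence $V^\varepsilon\to V$ and $V^\varepsilon_\nu\to V_{\mathcal S}$ pointwise on $U$. These functions are uniformly bounded on $U$, by the argument for (8).

Differentiating the Gaussian likelihood gives
$$\nabla(V^\varepsilon-V^\varepsilon_\nu)=\hat x_{\nu_\varepsilon}-\hat x,$$
which tends to zero in $L^1(U)$. The limit $V-V_{\mathcal S}$ is continuous and has zero distributional gradient. So it equals a constant $c_*$ on $U$.

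*Step 2: the optimal paths coincide after time $s$.* The function $V(y)-|y|^2/2$ is concave, so $V$ is differentiable at almost every $y\in U$. Fix such a $y$.

The terminal state is free, so every minimizer of either problem satisfies the Euler–Lagrange equations
$$u=\sigma^*\lambda,\qquad \dot x=f(x)+\sigma\sigma^*\lambda,\qquad \dot\lambda=-Df(x)^*\lambda. \tag{13}$$
The costate jumps according to $\lambda_{t_i-}=\lambda_{t_i+}+y_i-x_{t_i}$, with $\lambda_{t_k+}=0$.

The cost of a fixed minimizing path, viewed as a function of the last observation, touches the corresponding value function from above at $y$. Since $\nabla V_{\mathcal S}(y)=\nabla V(y)$, minimizers of both problems satisfy
$$\lambda_{t_k-}=y-x_{t_k}=\nabla V(y).$$
They have the same terminal data, so by backward uniqueness they agree on $(s,t_k]$. Therefore the minimizer for $V(y)$ has cost exactly $c_*$ on $(0,s]$.

*Step 3: this is possible only for a null set of $y$.* Solve (13) forward from $(x_0,\lambda_0)$, with the jumps at $t_1,\dots,t_{k-1}$. Let $O$ be the open set of $\lambda_0$ for which the solution exists on $[0,s]$. Its cost $I(\lambda_0)$ on $(0,s]$ is real analytic on $O$.

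The map $\Phi(\lambda_0)=x_{t_k}+\lambda_{t_k-}$ is smooth on its open domain and does not involve $y$. By Step 2, almost every $y\in U$ belongs to $\Phi(\{I=c_*\})$. A smooth map from $\mathbb R^n$ to $\mathbb R^n$ sends null sets to null sets, so $\{I=c_*\}$ has positive measure. By analyticity, $I\equiv c_*$ on a connected component $O_1$ of $O$.

On $O_1$ the control energy is bounded, so Assumption 1 bounds $x$ uniformly on $[0,s]$. The costate then solves a linear equation with bounded coefficients. This gives $|\lambda_t|\ge c'|\lambda_0|$ for $t<\min(s,t_1)$, with a uniform $c'>0$. Since $\sigma$ is invertible, the energy bound forces $O_1$ to be bounded.

It follows that $(x,\lambda)$ stays in one compact set on $[0,s]$ for all $\lambda_0\in O_1$. By continuous dependence on initial data, every limit point of $O_1$ lies in $O$, and hence in $O_1$. Thus $O_1$ is a nonempty, bounded, open, and closed subset of $\mathbb R^n$. This is a contradiction. ∎

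## VI. Conclusions

This paper has replaced the equal-weight intermediate resampling of Beeson and Hanebeck [4] by one that preserves likelihoods in relative error. For the stochastic Duffing oscillator, the new filter follows the exact posterior mean for every bounded record with $O(\varepsilon^{-1}\log\frac1{\delta\varepsilon})$ particles. An equally weighted mixture needs $e^{c/\varepsilon}$ particles, however it is nudged toward the observations already available. At a fixed integration step and for $\delta\le\varepsilon^3$, no Dirac mixture prior improves the new count by more than a constant factor.

The results have several limits. Accuracy is measured against the exact filter, whereas [4] measures distance to the hidden signal. The constants depend on the dimension and horizon and have not been evaluated, and the operation count assumes exact arithmetic. We therefore make no claim about runtime, or about performance with ten particles at the parameter values of [4]. Theorem 4 concerns the information lost at a resampling time, with exact filtering afterward. For nonlinear drifts, the matching lower bound is proved only at a fixed step size.
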